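# A short proof of the Wiener property of Sjöstrand's class on locally compact abelian groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gröchenig and Strohmer proved that, on a locally compact abelian group, the pseudodifferential operators with symbols in a weighted Sjöstrand class are closed under inversion. We prove their theorem in full generality by summing a Neumann series. The main step is one inequality for local $L^2$-norms, which we iterate. The proof uses no Gabor frames, commutator estimates or Gelfand theory, and it assumes no form of Wiener's lemma.

## 1. Introduction

### The theorem

Let $G$ be a second countable locally compact abelian (LCA) group. Write its dual $\widehat G$ additively, give it the Plancherel measure, and put $\Xi=G\times\widehat G$. For $x=(a,\alpha)\in\Xi$ let
$$
\pi(x)f(t)=\alpha(t)f(t-a),\qquad V_\gamma f(x)=\langle f,\pi(x)\gamma\rangle .
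$$
We use the same notation for functions on the group $\Xi$, whose dual is $\widehat\Xi=\widehat G\times G$. The map $J(a,\alpha)=(-\alpha,a)$ is a measure-preserving isomorphism from $\Xi$ onto $\widehat\Xi$.

A continuous weight $v:\Xi\to[0,\infty)$ is *admissible* if
$$
v(0)=1,\qquad v(-x)=v(x),\qquad v(x+y)\le v(x)v(y),\qquad \lim_{n\to\infty}v(nx)^{1/n}=1
$$
for all $x,y$. The first three conditions imply $v\ge1$. The last is the Gelfand–Raikov–Shilov (GRS) condition.

As in [GS], write $G=\mathbb R^d\times G_0$, where $G_0$ has a compact open subgroup. A *Gaussian* on $G$ is a nonzero multiple of $e^{-q(t_1)}1_H(t_2)$. Here $q$ is a complex quadratic form with positive definite real part, and $H$ is a compact open subgroup of $G_0$. A *test function* is a finite linear combination of functions $\pi(x)\gamma$ with $\gamma$ Gaussian. These definitions also apply to $\Xi=\mathbb R^{2d}\times(G_0\times\widehat{G_0})$.

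Fix a test function $\Psi$ on $\Xi$ with $\|\Psi\|_2=1$. The *Sjöstrand class* $M^{\infty,1}_{v\circ J^{-1}}(\Xi)$ consists of all $\sigma\in L^\infty(\Xi)$ such that
$$
\|\sigma\|_\Psi=\int_{\widehat\Xi}\ \sup_{x\in\Xi}|V_\Psi\sigma(x,\omega)|\;v(J^{-1}\omega)\,d\omega<\infty .
$$
Allowing distributions $\sigma\in M^\infty(\Xi)$, as in [GS], gives the same class. Indeed, the inversion formula $\sigma=\iint V_\Psi\sigma(x,\omega)\,\pi(x,\omega)\Psi\,dx\,d\omega$ represents such a distribution by a function bounded by $\|\Psi\|_1\|\sigma\|_\Psi$.

The Kohn–Nirenberg operator with symbol $\sigma\in L^\infty(\Xi)$ acts on test functions by
$$
K_\sigma f(t)=\int_{\widehat G}\sigma(t,\xi)\hat f(\xi)\,\xi(t)\,d\xi .
$$
As usual, we identify $K_\sigma$ with a bounded operator $A$ on $L^2(G)$ if $\langle K_\sigma f,f'\rangle=\langle Af,f'\rangle$ for all test functions $f,f'$.

**Theorem 1** (Gröchenig–Strohmer [GS, Theorem 5.4]). *Let $v$ be admissible and let $\sigma\in M^{\infty,1}_{v\circ J^{-1}}(\Xi)$. Then $K_\sigma$ is bounded on $L^2(G)$. If it is invertible there, then $K_\sigma^{-1}=K_\tau$ for some $\tau\in M^{\infty,1}_{v\circ J^{-1}}(\Xi)$.*

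### Previous proofs

Sjöstrand [Sj] proved the case $G=\mathbb R^d$, $v=1$, and Gröchenig [G2] treated weights on $\mathbb R^d$. The proofs known to me rest on a separate inversion theorem for operators dominated by a convolution.

* **Gabor frames.** The proof in [GS], following [G2], constructs a tight Gabor frame with a well-localized window. This already uses a Wiener lemma for twisted convolution [GL]. The operator is then discretized by means of quasi-lattices and amalgam spaces. The last step applies a pseudoinverse version of the matrix Wiener lemma of Gohberg–Kaashoek–Woerdeman [GKW] and Baskakov [Bas], which rests on the Bochner–Phillips theorem [BP]. This route is developed further in [GR].

* **Continuous kernels.** Beltiţă and Beltiţă [BB] avoid discretization in an unweighted setting where phase space is a vector space. They invoke Kurbatov's inversion theorem for integral operators [Ku, Theorem 5.4.7] and the holomorphic functional calculus. See [FL] for more general inversion theorems of this kind.

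* **Commutators.** Sjöstrand proves the matrix lemma using dilated partitions of unity and commutator estimates. Gröchenig, Pfeuffer and Toft [GPT] extend this method to quasi-Banach algebras. Both works are Euclidean and unweighted.

Direct elementary proofs are known for smaller algebras. Sun [Su] treats matrices with polynomial decay, and Balan [Bal] treats absolutely convergent sums of time-frequency shifts. The recent weighted theorem for graded algebras in [Ja, Proposition 3.14] takes unweighted inverse-closedness as an input.

### What is new

The new ingredient is Lemma 2 and its proof through inequality (2). It replaces the inversion theorems above, and it handles all the groups and weights in Theorem 1 at once. The complete proof uses only Plancherel's theorem, Gaussian integrals and the standard integral inequalities. The structure theory of LCA groups is needed only to define the windows.

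Several ideas are borrowed.

* Proving Wiener's lemma by estimating powers goes back to Beurling; see also Newman [Ne].
* The closest precursor of Lemma 2 is Balan's argument [Bal]. He splits a sum of time-frequency shifts into a finite part and a small remainder, and counts sumsets. Inequality (2) makes this strategy work for arbitrary dominated kernels, without expanding any noncommutative product.
* Local $L^2$-norms also appear in Sjöstrand's commutator method.
* The reduction to $I-A^*A$ is the familiar one from Hulanicki's lemma.
* The translation between symbols and continuous kernels follows [G2, GS, BB]. We prove everything we need about it.

## 2. The main estimate

In this section $\Xi$ may be any second countable LCA group with an admissible weight $v$. For a positive measure $\mu$ put $\|\mu\|_v=\int v\,d\mu$. A function $h\ge0$ is identified with the measure $h\,dx$. Submultiplicativity gives $\|\mu*\mu'\|_v\le\|\mu\|_v\|\mu'\|_v$.

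For $F\in L^2(\Xi)$ and a compact set $X\subset\Xi$, define the local norm
$$
N_XF(x)=\|F\|_{L^2(x+X)} .
$$
This is a bounded continuous function of $x$. We write $X_n=X+\dots+X$ with $n$ summands, and $X_0=\{0\}$. An operator norm without a subscript is the norm on $L^2$.

**Lemma 2.** *Let $T$ be an integral operator on $L^2(\Xi)$ whose kernel satisfies $|k(x,y)|\le h(x-y)$, where $\|h\|_v<\infty$. Suppose that $\|T\|\le r<1$. Then there are a compact symmetric neighbourhood $Q$ of $0$ and a positive measure $\nu$ with $\|\nu\|_v<\infty$ such that*
$$
\sum_{n\ge0}N_Q(T^nF)\le\nu*N_QF\qquad\text{for all }F\in L^2(\Xi).\tag{1}
$$

The idea is to split $T$ into a part near the diagonal and a tail. The near part enlarges $X$ but costs only its operator norm. The tail translates $X$ without enlarging it, and has small mass. The enlargement is paid for once, after all $n$ steps, and in an abelian group its cost is subexponential in $n$.

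*Proof.* Choose $\varepsilon>0$ with $(r+2\varepsilon)(1+\varepsilon)<1$. Choose $Q$ so large that $\eta=h\,1_{\Xi\setminus Q}$ satisfies $\|\eta\|_v\le\varepsilon$.

**One application of $T$.** Write $T=B+E$, where $B$ has kernel $k(x,y)1_Q(x-y)$. Then $|EF|\le\eta*|F|$. Young's inequality gives $\|E\|\le\varepsilon$, so $\|B\|\le r+\varepsilon$.

On $x+X$ we have $BF=B(1_{x+X+Q}F)$. Therefore
$$
N_X(BF)\le(r+\varepsilon)\,N_{X+Q}F .
$$
Minkowski's integral inequality gives
$$
N_X(EF)\le\eta*N_XF\le\eta*N_{X+Q}F .
$$
Put $\mu=(r+\varepsilon)\delta_0+\eta$, so that $\|\mu\|_v\le r+2\varepsilon$. Adding the two estimates, we obtain
$$
\boxed{\,N_X(TF)\le\mu*N_{X+Q}F\,}\tag{2}
$$
for every compact set $X$.

**Iteration.** By compactness there is a finite set $D=\{s_1,\dots,s_m\}$ with $Q+Q\subset D+Q$. By induction, $Q_{n+1}\subset D_n+Q$. Applying (2) $n$ times and then using this covering, we get
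$$
N_Q(T^nF)\le\mu^{*n}*N_{Q_{n+1}}F\le\mu^{*n}*\lambda_n*N_QF,
\qquad\text{where }\lambda_n=\sum_{s\in D_n}\delta_{-s}.
$$
Thus (1) holds with $\nu=\sum_{n\ge0}\mu^{*n}*\lambda_n$.

**Summability.** Since $\Xi$ is abelian, each $s\in D_n$ has the form $n_1s_1+\dots+n_ms_m$ with integers $n_j\ge0$ and $\sum n_j=n$. In particular, $D_n$ has at most $(n+1)^m$ elements.

By the GRS condition there is a constant $C$ such that $v(\ell s_j)\le C(1+\varepsilon)^\ell$ for all $\ell\ge0$ and all $j$. Hence $v(-s)=v(s)\le C^m(1+\varepsilon)^n$ for $s\in D_n$. It follows that
$$
\|\nu\|_v\le C^m\sum_{n\ge0}(n+1)^m\big[(r+2\varepsilon)(1+\varepsilon)\big]^n<\infty .\qquad\square
$$

## 3. Inversion

We return to $\Xi=G\times\widehat G$. We need two standard facts, which also hold with $\Xi$ in place of $G$.

**(F1)** *If $\|\gamma\|_2=1$, then $V_\gamma:L^2(G)\to L^2(\Xi)$ is an isometry. Consequently $f=\int V_\gamma f(x)\,\pi(x)\gamma\,dx$ weakly, and test functions are dense in $L^2(G)$.*

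To see this, apply Plancherel's theorem to $f\,\overline{\gamma(\cdot-a)}$ and integrate over $a$.

**(F2)** *If $f$ and $\gamma$ are test functions, then $F=V_\gamma f$ satisfies*
$$
|F(x_1,x_2)|\le Ce^{-c|x_1|^2}1_L(x_2),\qquad (x_1,x_2)\in\mathbb R^{2d}\times(G_0\times\widehat{G_0}),\tag{3}
$$
*for some $C,c>0$ and some compact set $L$. Every measurable function satisfying (3) is integrable against every continuous submultiplicative weight.*

Time-frequency shifts of $f$ and $\gamma$ only translate $|V_\gamma f|$. So we may assume that both are Gaussians, with subgroups $H$ and $H'$. Then $V_\gamma f$ is a product of two factors.

The Euclidean factor is a Gaussian integral, and is again a Gaussian. The other factor, at $(a,\alpha)\in G_0\times\widehat{G_0}$, is the Fourier transform at $\alpha$ of the indicator of $H\cap(a+H')$. This set is empty unless $a\in H+H'$, in which case it is a coset of $H\cap H'$. So we may take $L=(H+H')\times(H\cap H')^\perp$. Finally, a continuous submultiplicative weight grows at most exponentially in $|x_1|$ on $\mathbb R^{2d}\times L$. This proves (F2).

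Now fix a Gaussian $g(t)=c_0e^{-\pi|t_1|^2}1_H(t_2)$ with $\|g\|_2=1$. Put
$$
g_x=\pi(x)g,\qquad V=V_g,\qquad \varphi=|Vg| .
$$
Then $|Vg_y(x)|=|\langle g_y,g_x\rangle|=\varphi(x-y)$, and $\varphi$ is even.

For a bounded operator $A$ on $L^2(G)$, define its kernel and its envelope by
$$
k_A(x,y)=\langle Ag_y,g_x\rangle,\qquad h_A(z)=\sup_{y\in\Xi}|k_A(y+z,y)| .\tag{4}
$$
The envelope is lower semicontinuous, hence measurable. Let $\mathcal A$ be the space of bounded operators $A$ with $\|h_A\|_v<\infty$.

For $F\in L^2(\Xi)$ we have
$$
(VAV^*F)(x)=\langle F,VA^*g_x\rangle=\int k_A(x,u)F(u)\,du .\tag{5}
$$
Taking $F=VA'g_y$ and using $V^*V=I$ gives $k_{AA'}(x,y)=\int k_A(x,u)k_{A'}(u,y)\,du$. Hence $h_{AA'}\le h_A*h_{A'}$. Also $h_{A^*}(z)=h_A(-z)$ and $h_I=\varphi$. So $\mathcal A$ is an algebra that contains $I$ and is closed under adjoints.

**Proposition 3.** *If $A\in\mathcal A$ is invertible on $L^2(G)$, then $A^{-1}\in\mathcal A$.*

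*Proof.* We may assume $\|A\|=1$. Then $S=I-A^*A$ belongs to $\mathcal A$ and satisfies $0\le S\le(1-\|A^{-1}\|^{-2})I$. Thus $\|S\|<1$, and
$$
A^{-1}=WA^*,\qquad\text{where } W=\sum_{n\ge0}S^n .
$$
It suffices to show that $W\in\mathcal A$.

By (5), Lemma 2 applies to $T=VSV^*$ with $h=h_S$ and $r=\|S\|$. Let $Q$ and $\nu$ be as in the lemma, and put $\psi=N_Q\varphi$. The function $\psi$ is even, and $N_Q(Vg_y)(u)=\psi(u-y)$. Since $Q$ is compact, $\psi$ inherits a bound of the form (3) from $\varphi$. Hence $\|\psi\|_v<\infty$.

Let $|Q|$ be the Haar measure of $Q$. For $F,F'\in L^2(\Xi)$, Fubini's theorem and the Cauchy–Schwarz inequality give
$$
|Q|\,|\langle F,F'\rangle|\le\int_\Xi\Big(\int_{u+Q}|FF'|\Big)du\le\int_\Xi N_QF(u)\,N_QF'(u)\,du .
$$
Since $VS^n=T^nV$, this inequality and (1) yield
$$
\begin{aligned}
|Q|\,|k_W(x,y)|&\le\sum_{n\ge0}|Q|\,|\langle T^nVg_y,Vg_x\rangle|\\
&\le\int(\nu*\psi)(u-y)\,\psi(u-x)\,du=(\psi*\nu*\psi)(x-y).
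\end{aligned}
$$
Therefore $\|h_W\|_v\le|Q|^{-1}\|\psi\|_v^2\,\|\nu\|_v<\infty$. $\square$

## 4. Symbols

It remains to identify $\mathcal A$ with the class of operators in Theorem 1.

**Proposition 4.** $\mathcal A=\{K_\sigma:\sigma\in M^{\infty,1}_{v\circ J^{-1}}(\Xi)\}$.

*Proof.* **Step 1: the class does not depend on the window.** This is the usual argument [G1, Chapter 11]. Let $\Phi$ be another test function on $\Xi$ with $\|\Phi\|_2=1$. Expand $\pi(x,\omega)\Phi$ by (F1), using the window $\Psi$. By (F2) the expansion converges absolutely in $L^1(\Xi)$, so we may pair it with $\sigma\in L^\infty(\Xi)$. This gives $|V_\Phi\sigma|\le|V_\Psi\sigma|*|V_\Phi\Psi|$, and hence
$$
\|\sigma\|_\Phi\le\|\sigma\|_\Psi\iint|V_\Phi\Psi(x,\omega)|\,v(J^{-1}\omega)\,dx\,d\omega .
$$
The integral is finite by (F2). By symmetry, the two norms are equivalent.

**Step 2: a window for which the norms agree.** For test functions $f,f'$ on $G$, let
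$$
R(f',f)(t,\xi)=f'(t)\,\overline{\hat f(\xi)}\;\overline{\xi(t)}
$$
be the Rihaczek distribution. It lies in $L^1(\Xi)$, and $\langle K_\sigma f,f'\rangle=\langle\sigma,R(f',f)\rangle$ for all $\sigma\in L^\infty(\Xi)$. In particular, (4) makes sense for $K_\sigma$ before we know that it is bounded.

Take $\Phi=R(g,g)$. It has norm one and is a multiple of
$$
e^{-\pi|t_1|^2-\pi|\xi_1|^2-2\pi i\,t_1\cdot\xi_1}\,1_{H\times H^\perp}(t_2,\xi_2),
$$
so it is a Gaussian on $\Xi$. Let $x=(a,\alpha)$ and $y=(b,\beta)$. Substituting $\widehat{g_y}(\xi)=\overline{(\xi-\beta)(b)}\,\hat g(\xi-\beta)$ gives
$$
R(g_x,g_y)(t,\xi)=\beta(a-b)\cdot(\alpha-\beta)(t)\cdot\xi(b-a)\cdot\Phi(t-a,\xi-\beta).\tag{6}
$$
Since $J(y-x)=(\alpha-\beta,b-a)$, it follows that
$$
|\langle K_\sigma g_y,g_x\rangle|=\big|V_\Phi\sigma\big((a,\beta),J(y-x)\big)\big| .
$$
The map $(x,y)\mapsto((a,\beta),x-y)$ is a measure-preserving bijection of $\Xi\times\Xi$. In particular, $h_{K_\sigma}(z)=\sup_{u\in\Xi}|V_\Phi\sigma(u,-Jz)|$. As $v$ is even,
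$$
\|h_{K_\sigma}\|_v=\|\sigma\|_\Phi\qquad\text{for all }\sigma\in L^\infty(\Xi).\tag{7}
$$

**Step 3: from symbols to operators.** Suppose that $\|\sigma\|_\Phi<\infty$. For test functions $f,f'$, (F1) gives
$$
R(f',f)=\iint Vf'(x)\,\overline{Vf(y)}\,R(g_x,g_y)\,dx\,dy .
$$
By (F2) and (6), this integral converges absolutely in $L^1(\Xi)$. Pair it with $\sigma$ and use Young's inequality and (7):
$$
|\langle K_\sigma f,f'\rangle|\le\iint h_{K_\sigma}(x-y)\,|Vf(y)|\,|Vf'(x)|\,dx\,dy\le\|\sigma\|_\Phi\|f\|_2\|f'\|_2 .
$$
So $K_\sigma$ is bounded, and it belongs to $\mathcal A$ by (7).

**Step 4: from operators to symbols.** Given $A\in\mathcal A$, define
$$
\sigma(t,\xi)=\iint k_A(x,y)\,R(g_x,g_y)(t,\xi)\,dx\,dy .
$$
By (6) and the change of variables in Step 2, the integral of the absolute value is at most $\|h_A\|_1\|\Phi\|_1$ for every $(t,\xi)$. Thus $\sigma\in L^\infty(\Xi)$, and Fubini's theorem applies when we pair $\sigma$ with an integrable function.

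By Plancherel's theorem, $\langle R(g_x,g_y),R(f',f)\rangle=Vf(y)\,\overline{Vf'(x)}$. Together with (5), this gives
$$
\langle K_\sigma f,f'\rangle=\iint k_A(x,y)\,Vf(y)\,\overline{Vf'(x)}\,dx\,dy=\langle Af,f'\rangle .
$$
Hence $A=K_\sigma$, and $\|\sigma\|_\Phi<\infty$ by (7). $\square$

**Proof of Theorem 1.** By Proposition 4, $K_\sigma$ is bounded and belongs to $\mathcal A$. If it is invertible, then $K_\sigma^{-1}\in\mathcal A$ by Proposition 3. By Proposition 4 again, $K_\sigma^{-1}=K_\tau$ with $\tau\in M^{\infty,1}_{v\circ J^{-1}}(\Xi)$. $\square$

## 5. Remarks

These remarks recover further known results and are not needed above.

**The Banach algebra property.** The norm $\|h_A\|_v$ is submultiplicative, and it dominates $\|A\|$ by (5). It is complete because $h_{\sum A_n}\le\sum h_{A_n}$ for every series converging in operator norm. Together with (7), this gives [GS, Theorem 5.3].

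**The matrix Wiener lemma.** Let $\Xi$ be a countable discrete abelian group. Taking $F=1_{\{y\}}$ in (1) gives
$$
\sum_{n\ge0}|T^n(x,y)|\le(\nu*1_Q)(x-y).
$$
Suppose that a matrix $A$ is invertible on $\ell^2(\Xi)$ and satisfies $|A(x,y)|\le h(x-y)$ with $\|h\|_v<\infty$. Applying the estimate to $T=I-A^*A/\|A\|^2$ shows that $A^{-1}$ satisfies a bound of the same kind. So the theorem of [GKW, Bas], which is an input in [GS], follows directly from Lemma 2.

**The GRS condition is necessary.** It was used only in the last step of Lemma 2, and the standard example shows that it cannot be dropped. Suppose that it fails at $z$. By Fekete's lemma there is $\lambda>1$ with $v(nz)\ge\lambda^n$ for all $n$. In particular, $z$ has infinite order. Choose $c\in(1/\lambda,1)$. Then $A=I-c\pi(z)$ lies in $\mathcal A$ and is invertible on $L^2(G)$.

We have $\pi(y)^*\pi(z)\pi(y)=\chi(y)\pi(z)$ for a character $\chi$ of infinite order. Its range is dense in the unit circle, so
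$$
h_{A^{-1}}(x)=\sup_{|\theta|=1}\Big|\sum_{j\ge0}(c\theta)^j\langle\pi(z)^jg,g_x\rangle\Big|\ge c^n\varphi(x-nz)
$$
for every $n$. Since $v(u+nz)\ge\lambda^n/v(u)$, we get $\|h_{A^{-1}}\|_v\ge(c\lambda)^n\int\varphi/v$ for every $n$. Thus $A^{-1}\notin\mathcal A$.
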